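\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[The $H^1$ norm for generic coupling]{The $H^1$ norm of solutions to the
Schr\"odinger equation with square summable potential and generic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger evolution on the circle with a real potential that
is square summable in space and time. For almost every coupling constant, the
propagator is shown to be bounded in $H^1$ uniformly in time. We also find the
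exact range of exponents for which the corresponding averaged estimate holds.
\end{abstract}
\maketitle

\section{Introduction}

Let $V(x,t)$ be real-valued and let $u$ solve
\begin{equation}\label{evol}
iu_t=(-k\Delta+V)u,\qquad u(x,0,k)=1,\qquad x\in\T,\quad k\in\R .
\end{equation}
As in \cite{Den2}, we suppose that $\|V(\cdot,t)\|_\infty\in L^1_{\rm loc}(\R^+)$.
This serves only to define the unitary propagator $X(t,k)$, and no estimate depends
on it. The potential has no smoothness. We ask how regular the solution is for a
typical $k$, and whether this regularity persists for all time.

The main theorem of Denisov's paper \cite[Theorem 2.1]{Den2} says that, for $\alpha<1/2$,
\begin{equation}\label{old}
\int_\R\sup_{t\le T}\|u\|^2_{\dot H^\alpha}\,dk\le C_\alpha(D_1+D_2),\qquad
D_1=\int_0^T\|V(\cdot,t)\|_\infty^2\Bigl(1+\int_0^t\|V(\cdot,s)\|_\infty ds\Bigr)dt,
\end{equation}
where $D_2\ge0$ is quartic in $V$. If $|V|\le C(1+t)^{-\gamma}$ with $\gamma>3/4$,
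this bounds the $H^\alpha$ norms, $\alpha<1/2$, for all time and a.e.\ $k$. The same
paper poses the problem of proving
\begin{equation}\label{conj}
\int_\R\sup_{t\le T}\|u\|^2_{\dot H^1}\,dk\le C\Bigl(1+\int_0^T\!\!\int_\T V^2\,dx\,dt\Bigr).
\end{equation}

We prove the qualitative statement behind \eqref{conj}: if $V\in L^2(\T\times\R^+)$,
then $\sup_t\|u\|_{H^1}<\infty$ for a.e.\ $k$. The inequality itself is false. It
becomes true when the large values of the norm are raised to a power $p<1$ instead of
$2$, and it fails for $p=1$. As a consequence, $D_1+D_2$ in \eqref{old} can be
replaced by $\iint V^2$ if and only if $\alpha<1/2$.

For square summable potentials, the trace formula of \cite{Den1} controls the
off-diagonal blocks of $X$ in $L^2(dk)$ at each fixed time. We use its determinants.
The supremum in $t$ leads to a problem of nonlinear Carleson type. For $2\times2$
systems, such problems were treated by Christ and Kiselev \cite{CK} in $L^p$, $p<2$, by
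Muscalu, Tao and Thiele \cite{MTT} in a Cantor group model, and by Poltoratski
\cite{Pol} for $L^2$ potentials with bounded dyadic $L^1$ masses. Denisov \cite{Den3}
showed, for Dirac systems, that the diagonal phases may diverge in the $L^2$ case.
Accordingly, we never estimate the phases. To reach $H^1$ we need, besides a maximal
estimate, off-diagonal decay of $X$ that the trace formula does not provide.

Our method is to let $k$ run along a Brownian path in the complex plane. The removal of
intervals carrying much energy is modeled on the proofs of Carleson's theorem
\cite{Carl,LT}, and variation norms were brought to this subject in \cite{VN}.
Lemma \ref{sew} is a variant of the sewing lemma \cite{Gub,Le}. The analytic cutoff in
Proposition \ref{main} is a device of Varopoulos and Bourgain \cite{Var,Bou}. The
counterexample is built from successive Landau--Zener transitions \cite{Zen}, known in
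physics as ladder climbing.

The theorems are stated in the second section. The third section contains an abstract
variational estimate, which is applied to \eqref{evol} in the fourth. The fifth section
gives the counterexample. Two lemmas on partitions are proved in the Appendix.

We write $\|f\|$ for the $L^2(\T)$ norm with respect to normalized measure,
$\|V\|_2$ for the norm in $L^2(\T\times\R^+)$, and
\[
\|f\|^2_{H^\alpha}=\sum_n(1+|n|)^{2\alpha}|\widehat f_n|^2,\qquad
\|f\|^2_{\dot H^\alpha}=\sum_{n\ne0}(1+|n|)^{2\alpha}|\widehat f_n|^2 .
\]
For a matrix, $\|\cdot\|$ is the operator norm and $|\cdot|$ is the Hilbert--Schmidt
norm. The notation $J=J_1\cup J_2$ always means $J=[s,t]$, $J_1=[s,v]$, $J_2=[v,t]$.

\section{The Schr\"odinger evolution with square summable $V$}

Put $u_*(k)=\sup_{t\ge0}\|u(\cdot,t,k)\|_{\dot H^1}$.

\begin{theorem}\label{t1}
Suppose $V$ is real-valued, $\|V\|_2<\infty$, and $0\le p<1$. Then
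\begin{equation}\label{est1}
\int_\R\min\{u_*^2,u_*^p\}\,dk\le C_p\|V\|_2^2 .
\end{equation}
Moreover, for every $N\ge1$ there is a set of measure at most $C_pN^{-p}\|V\|_2^2$
such that, for $k$ outside this set,
\begin{equation}\label{est2}
\sup_{t\ge0}\|X(t,k)f\|_{H^1}\le C\bigl(\|f\|_{H^1}+N\|f\|\bigr),\qquad f\in H^1(\T).
\end{equation}
\end{theorem}

Thus $X(t,k)$ is uniformly bounded in $H^1$ for a.e.\ $k$. This covers
$|V|\le C(1+t)^{-\gamma}$ for all $\gamma>1/2$. Since $\|u\|=1$, we have
\begin{equation}\label{interp}
\|u\|_{\dot H^\alpha}^2\le\min\{u_*^2,u_*^{2\alpha}\},\qquad 0\le\alpha\le1,
\end{equation}
and therefore
\begin{equation}\label{est3}
\int_\R\sup_{t\ge0}\|u\|^2_{\dot H^\alpha}\,dk\le C_\alpha\|V\|_2^2,\qquad\alpha<1/2 .
\end{equation}
Applied to $V\chi_{t\le T}$, this contains \eqref{old}. Neither range of exponents can
be enlarged.

\begin{theorem}\label{t2}
For every $C$ there are $T>0$ and a bounded real $V$ with $\|V\|_2=1$ such that
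\[
\int_\R\|u(\cdot,T,k)\|^2_{\dot H^{1/2}}\,dk>C .
\]
By \eqref{interp}, the estimate \eqref{est1} fails for $p=1$, \eqref{est3} fails for
$\alpha=1/2$, and \eqref{conj} is false.
\end{theorem}

{\bf Remark.} One cannot replace $\dot H^1$ in \eqref{est1} by $\dot H^\alpha$ with
$\alpha>1$. Indeed, for $V=\theta\chi_{t\le1}\cos nx$, the first term of the Duhamel
series gives $\int\lim_{\theta\to0}\theta^{-2}|\widehat u_n(1,k)|^2dk=\pi/(2n^2)$, and
Fatou's lemma applies.

\smallskip
{\bf Open problem.} Does the second assertion of Theorem \ref{t1} hold for $p=1$?

\section{The variation norms along a Brownian path}

Let $z_\tau$ be a planar Brownian motion started at $z_0=iy_0$, $y_0>0$, and write
$y=\Im z$. We run it up to a stopping time $\tau_*>0$ that does not exceed the hitting
time of $\R$. Before hitting $\R$, a path started at height $y$ has diameter larger than
$xy$ with probability at most $C/x$.

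A \emph{size} is an adapted, jointly continuous function $g_\tau(J)\ge0$ of
$\tau\le\tau_*$ and of a closed interval $J\subseteq[0,T]$, nondecreasing in both, with
$g\le C_0|J|$. Constants called $C_0$ are deterministic and never enter the final
estimates. An omitted interval is $[0,T]$, unless the context indicates another one. A
size under an expectation is taken at $\tau_*$ unless a time is shown. For $q>1$, the
variation
\[
[g]_q(J)=\sup\Bigl(\sum_\nu g(J_\nu)^q\Bigr)^{1/q},
\]
taken over partitions of $J$, is again a size. It is continuous because short intervals
contribute uniformly little.

We call a size $g$ \emph{$q$-divisible} if the following holds for each stopping time
$\tau_1$ and all $J$ and $\lambda>0$ known at $\tau_1$. One can cut $J$ at stopping
times $\ge\tau_1$, at points known at those times, so that for all $\tau\ge\tau_1$ we
have $g_\tau\le\lambda$ on every current piece, and at most $C(g_\tau(J)/\lambda)^q$
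cuts have been made. We always postpone the cuts until $g(J)$ reaches $\lambda$. This
shows that the property passes to larger $q$. It also passes to sums. At most
$C(g/\lambda)^q$ non-overlapping intervals can have size larger than $\lambda$. Hence,
for $q>2$ and $n$ non-overlapping intervals,
\begin{equation}\label{weak}
\sum_{\nu\le n}g(J_\nu)^2\le Cn^{1-2/q}g^2 .
\end{equation}

Fix $2<q<r<3$, $\gamma>0$, $R\ge1$, and a small $\epsilon_0>0$. Suppose that for each $J$
we have vectors $\ell_J(z),\upsilon_J(z)$ in a finite-dimensional Hilbert space and a
bounded function $M_J(z)\ge0$. We assume that $\ell_J$ is analytic and $\upsilon_J$ is
anti-analytic near the path, and that
\[
m_\tau(J)=\sup_{\tau'\le\tau,\ J'\subseteq J}
\bigl(|\ell_{J'}(z_{\tau'})|+|\upsilon_{J'}(z_{\tau'})|\bigr)
\]
is a size. Let $g$ be a $q$-divisible size, which will measure errors, and put
$h=[m]_r+g$. The family is \emph{admissible} if the following hold along the path for
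all $J=J_1\cup J_2$, with all sizes evaluated on $J$.
\begin{itemize}
\item[(H1)] $|\ell_J-\ell_{J_2}|\le(1+\epsilon_0)e^{-\gamma y|J_2|}|\ell_{J_1}|+g$ and
$|\upsilon_J-\upsilon_{J_1}|\le(1+\epsilon_0)e^{-\gamma y|J_1|}|\upsilon_{J_2}|+g$.
\item[(H2)] $m_{\tau_2}\le Cm_{\tau_1}+g_{\tau_2}$ whenever
$R\gamma|J|(y_{\tau_1}+\diam z[\tau_1,\tau_2])\le1$.
\item[(H3)] $|\ell_{J_1}+\upsilon_{J_2}|\le CM_J^{1/2}+g$ and
$\gamma y\int_J(|\ell_{[s,v]}|+|\upsilon_{[v,t]}|-g)_+^2\,dv\le CM_J$.
\item[(H4)] $M_J=M_{J_1}+M_{J_2}+\Re\beta+O(hg)$, where $\beta$ is analytic and
$|\beta|\le C|\ell_{J_1}||\upsilon_{J_2}|$.
\item[(H5)] For stopping times $\tau_1\le\tau_2$ and $J$ known at $\tau_1$,
\[
\bigl|\E[M_J(z_{\tau_2})-M_J(z_{\tau_1})\mid\mathcal F_{\tau_1}]\bigr|
\le C\E[h_{\tau_2}g_{\tau_2}\mid\mathcal F_{\tau_1}].
\]
\item[(H6)] For each point $z'$ of the path there is an analytic $\phi$, determined by
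$J$ and $z'$, such that $\Re\phi\le M_J$ and $|\phi|\le C(|\ell_J|^2+|\ell_J(z')|^2)$
along the path, and $M_J\le\Re\phi+CR\gamma y|J|h^2$ at $z'$.
\end{itemize}
The model case, with $g=0$, is $\ell_J=\int_Je^{iz(t-v)}f(v)dv$ and
$\upsilon_J=\int_Je^{-i\bar z(v-s)}f(v)dv$, with $M_J$ the Poisson integral of
$|\ell_J|^2$.

\begin{proposition}\label{main}
There is an absolute constant $A\ge1$ such that, if $\epsilon_0$ is small in terms of $q$
and $r$, every admissible family satisfies
\[
\E[m]_r^2\le CR^A\bigl(M_{[0,T]}(z_0)+[m_0]_q^2+\E g^2\bigr).
\]
Here $C$ depends only on $q,r$ and on the constants in the hypotheses.
\end{proposition}

The size $[m_0]_q$ does not depend on $\tau$, so it is $q$-divisible. We add it to $g$
for the rest of this section. By (H1) and Lemma \ref{cut}, $h$ is $r$-divisible.

Given $\eta>0$, cut $[0,T]$ so as to keep $h\le\eta$. At each moment when a piece is cut,
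cut it also at its midpoint. We call these pieces \emph{fine} and the cut points
\emph{marks}. The number of marks is $n_f(\tau)\le C(h_\tau/\eta)^r$.

Suppose that, up to a stopping time $\tau'$, we also have an adapted system of
non-overlapping \emph{active} intervals. It changes finitely many times, and only by
passing to subintervals. For $v$ in an active interval $[s,t]$, write
$\ell_v=\ell_{[s,v]}$ and $\upsilon_v=\upsilon_{[v,t]}$. At a moment of change we use the
new intervals.

\begin{lemma}\label{stab}
Let $P\ge K\ge2$. Suppose that for $\tau<\tau'$ we have, on all active intervals,
\[
|\ell_v+\upsilon_v|\le\eta,\qquad g\le\eta,\qquad m\le e^{K/2}\eta .
\]
Suppose also that, for each mark $v$, the jumps of $\ell_v$ and $\upsilon_v$ after its
birth, while it stays interior to an active interval, add up to at most $\eta$. Then,
outside an event of probability $C(e^{-K/C}+P^{-1})\E n_f(\tau')$, all active intervals
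satisfy
\[
m\le CK(RP)^{C\epsilon_0}\log(RP)\,\eta,\qquad\tau<\tau' ,
\]
where the constant in the exponent is absolute.
\end{lemma}

\begin{proof}
Fix a mark $v$ and follow it from its birth while it is interior to an active interval.
Apart from the jumps, the increments of $\ell_v$ and $\upsilon_v$ are martingales $Z$ and
$Z'$, given by integrals against $dz$ and $d\bar z$. They are orthogonal, and
$|Z+Z'|\le3\eta$. So the conditional second moment of any future increment of $Z$ is at
most $C\eta^2$. Iterating Doob's inequality gives $\PP(\sup|Z|>K\eta)\le Ce^{-K/C}$. We
exclude this event for every mark. We also exclude the event that, after the birth of a
mark at height $y$, the remaining path has diameter larger than $Py$.

If $v,v'$ lie in a subinterval of an active interval, and $m\le C\eta$ on this
subinterval, then
\begin{equation}\label{link}
|\ell_v|\le(1+\epsilon_0)|\ell_{v'}|+C\eta .
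\end{equation}
For $v'<v$ this is (H1). For $v<v'$, use (H1) for $\upsilon$ together with the bound on
$\ell+\upsilon$.

Let $v_0$ belong to an active interval and to a fine piece $F_0$ at time $\tau_0$. We have
$|\ell_{v_0}|\le C\eta$ in each of three cases:
\begin{itemize}
\item $\tau_0=0$, because $m_0\le g$;
\item $F_0$ contains an endpoint of the active interval, by \eqref{link}, because
$|\ell_v|\le\eta$ there;
\item $F_0$ lies in the active interval and $\gamma y|F_0|\ge K$, by \eqref{link},
because (H1) gives $|\ell_v|\le4\eta$ at the midpoint of $F_0$.
\end{itemize}
Otherwise, let $\tau_1$ be the birth time of $F_0$, let $F_1$ be its parent, and let $v_1$
be an endpoint of $F_0$ born at $\tau_1$. Then
\[
|\ell_{v_0}(\tau_0)|\le(1+\epsilon_0)|\ell_{v_1}(\tau_1)|+CK\eta .
\]
If $\tau_1>0$, then $m_{\tau_1}(F_1)\le\eta$ by continuity. We repeat the argument with
$(v_1,F_1,\tau_1)$, and so on, until one of the three cases occurs, say at
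$(v_d,F_d,\tau_d)$.

Let $b=\lceil\log_2(2RP^2)\rceil$ and suppose $d>b+2$. We have
$\gamma y_{\tau_{d-1}}|F_{d-1}|<K$, and lengths at least double along the chain. So (H2)
applies to every subinterval of $F_{d-1-b}$ from time $\tau_{d-1}$ on. By \eqref{link}, we
can pass in one step from $v_0$ to the endpoint $v_{d-b}$ of that piece, or to an endpoint
of the active interval if the piece contains one. Thus at most $b+2$ steps are ever
needed. This bounds $\ell_v$, hence $\upsilon_v$, and then $m$ by (H1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
In this proof $A$ denotes various absolute constants. Let $a=[m]_r$, let
$G=(M_{[0,T]}+hg)^{1/2}$ at time $\tau_*$, and let $G_\tau=\E[G\mid\mathcal F_\tau]$. For
$H\in2^{\mathbb Z}$ and an integer $l\ge0$, put
\[
\lambda=2^{-l}H,\quad n=2^{lr},\quad K=K_0Rn^\delta,\quad
\eta=K^{-3}\lambda,\quad\eta_1=K^{-22}\eta,\quad\eta_2=K^{-100}\eta .
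\]
Here $\delta$ is small in terms of $q,r$, the number $\epsilon_0$ is small in terms of
$\delta$, and $K_0$ is large.

\smallskip
\emph{Step 1: the deletions.} Form the fine partition at level $\eta$. Separately, make
cuts that keep $g\le\eta_2$. We call them $g$-cuts and denote their number by $n_g$. The
first active intervals are those produced by the $g$-cuts at time $0$.

To \emph{delete at} a point $v$ of an active interval means to remove the closure $I$ of
the component of $\{v':|\ell_{v'}|+|\upsilon_{v'}|>\eta_1\}$ that contains $v$. If $v$ is
not in this set, we take $I=\{v\}$. The closures of the remaining parts become active. We
call $I$ a \emph{window} and denote the time of its deletion by $\tau_I$. We delete at
$v$, taking one point at a time, whenever
\begin{itemize}
\item[(a)] $|\ell_v+\upsilon_v|\ge\eta$;
\item[(b)] $v$ is a $g$-cut interior to an active interval;
\item[(c)] $v$ is the median mark of an active interval with more than $K^{20}$ interior
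marks;
\item[(d)] $v$ is an interior mark of age at least $K^{21}$.
\end{itemize}
The age of a mark is the number of deletions, made later than its birth, from active
intervals that contain it in their interior. Put
\[
\mathcal C_\tau=n_g(\tau)+\sum_{\tau_I\le\tau}
\bigl(1+R\gamma|I|(y_{\tau_I}+\diam z[\tau_I,\tau])\bigr).
\]
We stop, at a time $\tau'$, as soon as $\tau=\tau_*$, $h\ge2H$, $G_\tau\ge H$, or
$\mathcal C\ge n$. If $h_0\ge2H$ or $G_0\ge H$, we make no cuts at all. Below,
$\mathcal C,n_f,n_g$ are taken at $\tau'$, so that
\begin{equation}\label{counts}
n_f\le CK^9n\min(1,h/H)^r,\qquad n_g\le K^An^{q/r}\min(1,g/H)^q .
\end{equation}

By (c) and telescoping in (H1), active intervals satisfy $m\le CK^{20}\eta$ and
$h\le CK^{40}\eta$. Hence $hg\le\eta_1^2$ on them. These bounds hold at the moments of
deletion as well, by continuity, or by $[m_0]_r\le g$ at time $0$. By (H1), a deletion
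changes $\ell_v$ and $\upsilon_v$ at a surviving point by at most $3\eta_1$. So
Lemma \ref{stab} applies with $P=K^{20}n^2$. Outside an event $\mathcal B$ with
\begin{equation}\label{bad}
\PP(\mathcal B)\le CK^{-11}\E\min(1,h/H)^r,
\end{equation}
all active intervals have $m\le\lambda$, and so does each window when it is deleted.

Let $\Omega_H$ be the event that $H/2<a\le H$, $g<H$ and $\sup G_\tau<H$. Let
$\mathcal N$ be the largest number of non-overlapping intervals with
$m_{\tau_*}>C_1\lambda$, where $C_1$ is large. On $\Omega_H$ we have $\mathcal N\le n$ and
$\sum_l\mathcal N/n\ge1/C$. Suppose we are in $\Omega_H\setminus\mathcal B$ and
$\mathcal C<n$. Then $\tau'=\tau_*$. Divide each window into equal parts to which (H2)
applies on $[\tau_I,\tau_*]$, and add the $g$-cuts. This uses at most $C\mathcal C$ points
and leaves $m\le C_1\lambda$ on every piece, so $\mathcal N\le C\mathcal C$. Using Doob's
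inequality for $G_\tau$ and $g\le G$, we obtain
\begin{equation}\label{red}
\E a^2\le C\E G^2+C\sum_{l,H}H^2\bigl(n^{-1}\E\min(\mathcal C,n)+\PP(\mathcal B)\bigr).
\end{equation}

\emph{Step 2: counting the windows.} Let $\nu$ be the number of deletions and
$S=\sum_IM_I(z_{\tau_I})$. By (H1) and (H3), a window of type (a) has $M_I\ge\eta^2/C$.
There are at most $3K^{-20}n_f$ deletions of type (c), by the counting argument in
Lemma \ref{cut}. Each deletion ages at most $K^{20}$ marks, so there are at most $\nu/K$
deletions of type (d). Next, let $I=[s,t]$ be any window and let $v\in I$ be at distance
at least $3/(\gamma y)$ from its ends. At time $\tau_I$, (H1) gives
$|\ell_{[s,v]}|+|\upsilon_{[v,t]}|\ge\eta_1/2$, so (H3) bounds $|I|$. Altogether,
\begin{equation}\label{nu}
\nu\le C(\eta^{-2}S+n_g+K^{-20}n_f),\qquad
\sum_I\gamma y_{\tau_I}|I|\le6\nu+C\eta_1^{-2}S .
\end{equation}

Put $Y=M_{[0,T]}-\sum_{J\ \rm active}M_J$, with $Y(0)$ evaluated before any deletion. Let
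$\chi$ be the indicator of $\{h_{\tau_*}\ge\eta_2\}$. If $\chi=0$, nothing is ever cut and
$Y\equiv0$. By (H4), each deletion increases $Y$ by $M_I+O(\eta_1^2)$. From the first
change of the active system on, apply (H5) to $[0,T]$ and to each active interval during
its lifetime. This gives
\begin{equation}\label{SY}
\E S\le\mathcal Y+C\eta_1^2\E(\nu+n_g),\qquad
\mathcal Y:=\bigl(\E[Y(\tau')-Y(0)]\bigr)_++C\E[\chi h_{\tau'}g_{\tau'}].
\end{equation}
Since $\eta_1\ll\eta$, the term with $\nu$ is absorbed. The tail bound for the diameter
of the path now gives
\begin{equation}\label{C}
\E\min(\mathcal C,n)\le CR\log(2n)\bigl(\eta_1^{-2}\mathcal Y+\E n_g+K^{-20}\E n_f\bigr).
\end{equation}

\emph{Step 3: the estimate for $\mathcal Y$.} We need a bound that can be summed over $H$.
First, $\sum_IR\gamma y_{\tau'}|I|\le K^An$. For all windows except one that stops the
process, this follows from the stopping rule. In that window, (H1) at the midpoint shows
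that every subinterval of length $K/(\gamma y)$ has $m\ge\eta_1/4$. Since $a\le2H$, the
claim follows.

At time $\tau'$, divide the windows into cells with $R\gamma y|J|\le1/B$, where $B$ is a
power of $K$ chosen below. The cells and the active intervals form a partition into at
most $n'=BK^An$ pieces. Arrange them in a balanced binary tree. Its depth is at most
$C\log n'\le K$. Let $\Sigma_d$ be the sum of $M_J$ over the partition in generation $d$,
and put
\[
\Xi=(n')^{1-1/r-1/q}hg,\qquad\Pi=(n')^{1-2/r}h_{\tau'}^2 .
\]
By (H3), (H4) and \eqref{weak}, there are analytic functions $\beta_d$ with
\[
\Sigma_d=\Sigma_{d+1}+\Re\beta_d+O(\Xi),\qquad
|\beta_d|\le C(\Sigma_{d+1}+\Xi),\qquad|\beta_d(z_{\tau'})|\le C\Pi .
\]
The same expansion for the initial partition, with $m_0\le g$, gives
$|Y(0)|\le CK\Xi(\tau')$. Let $\Phi$ be the sum of all $\beta_d$ and of the functions
$\phi$ that (H6) provides for the cells at $z'=z_{\tau'}$. Then
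\begin{gather*}
Y\le\Re\Phi+C(K\Xi+\Pi/B)\quad\text{at }\tau',\\
\Re\Phi\le\Sigma_0+CK\Xi,\qquad
|\Phi|\le C\Bigl(\sum_d\Sigma_d+K\Xi+\Pi\Bigr)\quad\text{at }\tau_* .
\end{gather*}

By martingale representation, there is $F_\tau=G_{\tau'}+\int_{\tau'}^\tau f\,dz$ with
$\Re F_\tau=G_\tau$. For $0<\theta\le1/K$, let $Q_\tau=(1+F_\tau/H)^{-\theta}$ and
$w=\Re Q_{\tau_*}$. Then
\[
1/2\le Q_{\tau'}\le1,\qquad|\Im Q_{\tau_*}|\le C\theta w,\qquad w\le(1+G/H)^{-\theta}.
\]
The products $Q\beta_d$ and $Q\Phi$ are bounded martingales. Write $\E'$ for expectation
given $\mathcal F_{\tau'}$. Put $x_d=\E'[w\Sigma_d]$ and $x=\E'[w(\Sigma_0+K\Xi)]$, with
integrands taken at $\tau_*$. The martingale $Q\beta_d$ gives
\[
x_{d+1}\le x_d+C\theta x_{d+1}+C\E'[w\Xi]+C\Pi ,
\]
so $x_d\le C(x+K\Pi)$ for all $d$. The martingale $Q\Phi$ then gives
$\Re\Phi(z_{\tau'})\le Cx+C\theta K^2\Pi$. Choose first $B$ and then $1/\theta$ to be large
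absolute powers of $K$, so that
$(B^{-1}+\theta K^2)(n')^{1-2/r}\le K^{-60}n^{1-2/r}$. Whenever something has been cut, we
have $h_{\tau'}g_{\tau'}\le\min(G,2H)^2$, and only this case contributes to the last term
of \eqref{SY}. Thus \eqref{C} holds with $\mathcal Y$ replaced by
\begin{equation}\label{Y}
K^An^{1-1/r-1/q}\E\bigl[\chi G^2(1+G/H)^{-\theta}\bigr]
+CK^{-60}n^{1-2/r}\E\bigl[\chi\min(h,H)^2\bigr].
\end{equation}

\emph{Step 4: summation.} Since $\chi=1$ forces $H\le K^Anh$, we have
\[
\sum_H\chi G^2(1+G/H)^{-\theta}\le K^AG(G+h),\qquad\sum_H\chi\min(h,H)^2\le Kh^2 .
\]
Also $\sum_HH^2\min(1,x/H)^q\le Cx^2$, and likewise for $r$. Insert \eqref{counts},
\eqref{bad}, \eqref{C} and \eqref{Y} into \eqref{red}, using $R\log(2n)\le K$ and
$\eta_1^{-2}=K^{50}n^{2/r}H^{-2}$. We get
\[
\E a^2\le C\E G^2+C\sum_{l\ge0}\Bigl(K^An^{1/r-1/q}\E[G(G+h)]
+K^An^{q/r-1}\E g^2+K^{-1}\E h^2\Bigr).
\]
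The series converge for small $\delta$, and the last term is absorbed for large $K_0$.
Hence $\E h^2\le CR^A\E G^2$. By (H5), $\E G^2\le M_{[0,T]}(z_0)+C\E[hg]$, and one more
absorption completes the proof.
\end{proof}

\section{The block factorization of the propagator}

We turn to Theorem \ref{t1}. Restrict $t$ to $[0,T]$, compress the equation to finitely
many Fourier modes, and mollify $V$ in $t$. By the Duhamel series, the resulting
propagators converge strongly to the original one. By Fatou's lemma, it is enough to prove
uniform estimates for them. Put $\Lambda=-\Delta$ and $z=-k$. Let $X_J(z)$ be the
propagator over $J$ of
\[
\partial_tX=(iz\Lambda-iV)X,\qquad y=\Im z\ge0 .
\]
We may assume that $N$ is a power of $2$. Let $N_j=2^jN$. Block $0$ consists of the modes
$|n|<N_0$, and block $j\ge1$ of the modes $N_{j-1}\le|n|<N_j$. We keep finitely many
blocks.

Let $P_j$ be the projection onto the blocks $0,\dots,j$. With respect to $P_j$ and
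$1-P_j$, write
\[
X_J=\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix},\qquad
\mathsf S=\mathsf D-\mathsf C\mathsf A^{-1}\mathsf B,
\]
and define
\[
\ell^j_J=\mathsf C\mathsf A^{-1},\qquad
\upsilon^j_J=-(\mathsf A^{-1}\mathsf B)^*,\qquad
M^j_J=-\log|\det\mathsf A|^2-2y|J|\tr\Lambda P_j .
\]
Let $m^j$ be the corresponding size. We drop $j$ for a moment and use the subscripts $1,2$
for $J_1,J_2$. Multiplication of matrices gives
\begin{equation}\label{comp}
\ell_J=\ell_2+\mathsf S_2\ell_1(1-\upsilon_2^*\ell_1)^{-1}\mathsf A_2^{-1},\qquad
M_J=M_1+M_2-\log|\det(1-\upsilon_2^*\ell_1)|^2 .
\end{equation}
Let $\rho_v$ be the orthogonal projection onto the graph of $\ell_{[s,v]}$.
Differentiating the Gram determinant of $XP_j$, we find
\begin{equation}\label{gram}
M_J=\log\det(1+\ell_J^*\ell_J)+2y\int_J\tr\Lambda(\rho_v-P_j)\,dv .
\end{equation}
If $|\ell|\le1$, the integrand lies between $N_j|\ell_{[s,v]}|^2/2$ and
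$|\Lambda^{1/2}\ell_{[s,v]}|^2$. Passing to $X^*$ and reversing time gives the same
statements for $\upsilon$.

With $\Gamma x=\Lambda x-x\Lambda$, the matrix $\ell$ solves a Riccati equation
\[
\partial_t\ell=iz\Gamma\ell-i(1-P_j)VP_j+O(|\ell|+|\ell|^2).
\]
It shows that $|\ell_J|\le C_0\min(|J|,1/y)$ if $y$ is large, or if $|\ell|\le1$ on all
subintervals. It also shows that
\begin{equation}\label{asym}
y\,\ell_{[0,t]}(iy)\to-i\Gamma^{-1}\bigl((1-P_j)V(t)P_j\bigr),\qquad y\to\infty,\quad t>0 .
\end{equation}

We also use the full block factorization $X_J=LDU$. Here $L$ and $U$ are lower and upper
unipotent, and $D$ has diagonal blocks $D_j$. For $j>i$, put
\[
\ell^{ji}=L_{ji},\qquad\upsilon^{ji}=-U_{ij}^*,
\]
and let $\mu_{ji}=\mu_{ij}$ be the corresponding size. These matrices are blocks of
$\ell^i$ and $\upsilon^i$, so $\mu_{ji}\le m^i$.

Fix $0<c<1/10$. From now on constants may depend on $c$. With $A$ from
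Proposition \ref{main}, define
\[
\kappa(d)=\min\bigl(2c,\tfrac c8\log_2d-A\bigr),\qquad w_{ji}=2^{j-i}N_i^{\kappa(j-i)} .
\]
The factor $2^{j-i}$ corresponds to $H^1$. The negative values of $\kappa$ will compensate
for a loss between adjacent blocks. Let $d_*$ be the first integer with $\kappa(d_*)=2c$.
Put $r_3=12(A+1)/c$, and choose $2<r_0<r_1<r_2<3$ with $2/r_2+1/r_3>1$. Set
\[
\mathbf a_1^2=\sum_{j-i\ge2}w_{ji}^2[\mu_{ji}]_{r_1}^2,\qquad
\mathbf a^2=\mathbf a_1^2+\sum_{j-i=1}w_{ji}^2[\mu_{ji}]_{r_2}^2,\qquad
b^2=\sum_{j>i}4^{j-i}N_i^{c}\mu_{ji}^2 .
\]
Let $\mu_*$, $\mu_{j*}$ and $\mu_{\rm far}$ be the $\ell^2$ norms of $w_{ji}\mu_{ji}$ over
all $j>i$, over $i<j$ with $j$ fixed, and over $j-i\ge d_*$, respectively.

Take $\epsilon_0$ small in terms of $c$ and the exponents, and then $\epsilon$ much
smaller. Let $y_0$ be large. Define $\tau_*$ as the first time when $y=0$, or when one of
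the inequalities
\begin{equation}\label{stop}
\mathbf a<\epsilon,\qquad m^j<\epsilon N_j^{-c},\qquad
M^j_{[0,T]}<\epsilon^2N_j^{-3c}\qquad(j\ge0)
\end{equation}
fails. They hold at time $0$. Indeed, $[m^j_0]_q^2=O(y_0^{-2+2/q})=o(1/y_0)$ for $q>2$, and
$M^j(z_0)=O(1/y_0)$. Up to $\tau_*$, \eqref{comp} gives $M_J^j\le C\epsilon^2$ for all
$J$. In particular, all the factorizations exist near the path.

The norm of the exterior power $\wedge^dX_J$ is at most $e^{-y|J|\sigma_d}$, where
$\sigma_d$ is the sum of the $d$ lowest eigenvalues of $\Lambda$. If $d$ is the rank of
$P_j$, then $\|\mathsf A^{-1}\|\le\|\wedge^{d-1}X\|/|\det\mathsf A|$ and
$\|\mathsf S\|\le\|\wedge^{d+1}X\|/|\det\mathsf A|$. Moreover, $D_j^{-1}$ is a block of
$\mathsf A^{-1}$, and $D_{j+1}$ is a block of $\mathsf S$. Hence $\|D_0\|\le1$ and
\begin{equation}\label{dich}
\|D_j^{-1}\|\le\|\mathsf A^{-1}\|\le(1+C\epsilon)e^{y|J|(N_j-1)^2},\qquad
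\|D_{j+1}\|\le\|\mathsf S\|\le(1+C\epsilon)e^{-y|J|N_j^2}.
\end{equation}

For $j-i<d_*$, interpolation between $\mu_{ji}\le\epsilon N_i^{-c}$ and
$[\mu_{ji}]_{r_2}\le\epsilon N_i^A$ gives $[\mu_{ji}]_{r_3}\le\epsilon N_i^{-3c/4}$. The
other terms of $b$ are controlled by $\mathbf a$. Therefore
\begin{equation}\label{small}
[b]_{r_3}\le C\epsilon,\qquad\|W^{\pm1}X_JW^{\mp1}\|\le2,
\end{equation}
where $W$ equals $2^j$ on block $j$.

The errors will be sums over paths $i=l_0,l_1,\dots,l_n=j$ with $l_{s-1}\ne l_s$. For
$j\ge i$ and a large absolute constant $C_2$, let
\[
\pi_{ji}=\sum_{n\ge2}C_2^n\sum_{\rm paths}4^{\max_sl_s-j}\prod_{s=1}^n\mu_{l_{s-1}l_s}.
\]

\begin{lemma}\label{paths}
We have $\pi_{ii}\le Cb^2$ and $\sum_{j>i}4^{j-i}N_i^c\pi_{ji}^2\le Cb^4$. For $j>i$,
\[
w_{ji}\pi_{ji}\le Cb\,2^{-ci/8}\bigl(\mu_{j*}+2^{-cj/8}\mu_*\bigr).
\]
\end{lemma}

\begin{proof}
For a given path, let $d_s=|l_s-l_{s-1}|$, $x_s=N_{\min(l_{s-1},l_s)}$ and
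$i_0=\min_sl_s$. Considering the total length of the path, we see that
\[
2^{j-i}4^{\max_sl_s-j}\le4^{i_0-i}\prod_s2^{d_s}.
\]
The first two claims follow, because the Hilbert--Schmidt norm is submultiplicative and
$b$ is small.

For the third, we single out one step $s$ and give it the weight $w$. The other steps get
the weights that occur in $b$. The factor left over is at most
\[
\vartheta=4^{i_0-i}N_i^{\kappa(j-i)}x_s^{-\kappa(d_s)}\prod_{s'\ne s}x_{s'}^{-c/2}.
\]
It suffices to choose $s$ so that either $\vartheta\le C^n2^{-cj/4}$, or else $s=n$,
$l_{n-1}<j$ and $\vartheta\le2^{-ci/2}$. Indeed, the sum over paths with given $n$ and $s$
is then bounded by an entry of a product of matrices. This gives
$(Cb)^{n-1}2^{-cj/4}\mu_*$ or $(Cb)^{n-1}2^{-ci/2}\mu_{j*}$.

Suppose some step has $d_s\ge d_*$, and take the last such step. Then
$2^{i_0-i}(N_i/x_s)^{2c}\le1$. If $s<n$, we have $x_n\ge2^{-d_*}N_j$, so
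$\vartheta\le C2^{-cj/2}$. If $s=n$, then
$\vartheta\le2^{i_0-i}2^{-ci_0/2}\le2^{-ci/2}$. If in addition $l_{n-1}>j$, then
$x_s=N_j$, and we gain the further factor $2^{-2c(j-i)}$.

Suppose all steps are shorter than $d_*$, and take the longest. All the numbers $x_{s'}$
and $N_i$ are within a factor $C^n$ of $N_j$. Since $d_s\ge(j-i)/n$,
\[
\kappa(j-i)-\kappa(d_s)\le\min\bigl(A+1,\tfrac c8\log_2n\bigr)\le cn'/8,\qquad
n'=\min\bigl(n-1,\lceil8(A+1)/c\rceil\bigr).
\]
Using $n'$ of the factors $x_{s'}^{-c/2}$, we get $\vartheta\le C^nN_j^{-c/4}$.
\end{proof}

The triangular and diagonal factors of a matrix close to $1$ are given by a convergent
iteration, which involves only products and triangular projections. So their blocks are
bounded by sums over paths. Apply this to $U_{J_2}L_{J_1}=L'D'U'$. We have
\[
L_J=L_{J_2}D_{J_2}L'D_{J_2}^{-1},\qquad D_J=D_{J_2}D'D_{J_1},\qquad
U_J=D_{J_1}^{-1}U'D_{J_1}U_{J_1}.
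\]
Fix $j>i$, write $\ell=\ell^{ji}$, $\upsilon=\upsilon^{ji}$, and put
$\Theta_Jx=D_jxD_i^{-1}$. By \eqref{dich},
\begin{equation}\label{add}
\ell_J=\ell_2+\Theta_2\ell_1+O(\pi_{ji}),\quad
\upsilon_J=\upsilon_1+\Theta_1^*\upsilon_2+O(\pi_{ji}),\quad
\Theta_J=\Theta_2(1+O(b))\Theta_1 .
\end{equation}
By Lemma \ref{paths} and the smallness of $b$, each of the sizes $b$, $\mu_*$ and
\[
\widetilde\mu_{ji}=w_{ji}\mu_{ji}+2^{-ci/8}\bigl(\mu_{j*}+2^{-cj/8}\mu_*\bigr)
\]
satisfies the hypothesis of Lemma \ref{cut}(a) with no error term. The size
$\mu_{\rm far}$ satisfies it with the error $[b]_{r_3}[\mu_*]_{r_2}$. With a large $C$,
define
\[
g^{ji}=Cw_{ji}^{-1}[b]_{r_3}[\widetilde\mu_{ji}]_{r_2},\qquad
g^j=CN_j^{-2c}\bigl([\mu_{\rm far}]_{r_1}+[b]_{r_3}[\mu_*]_{r_2}\bigr).
\]
By Lemma \ref{cut}, $g^{ji}$ is $q_0$-divisible with $1/q_0=1/r_2+1/r_3>1/2$, and $g^j$ is
$r_1$-divisible. The size $g^{ji}$ dominates a large multiple of $\pi_{ji}+b\mu_{ji}$.
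Minkowski's inequality and \eqref{small} give
\begin{equation}\label{errors}
\sum_{j>i}(w_{ji}g^{ji})^2\le C\epsilon^2\mathbf a^2,\qquad
g^j\le CN_j^{-2c}(\mathbf a_1+\epsilon\mathbf a).
\end{equation}

\begin{lemma}\label{fam1}
The family $(\ell^j,\upsilon^j,M^j)$ is admissible with $g=g^j$, $(q,r)=(r_1,r_2)$,
$\gamma=N_j$ and $R=CN_j$.
\end{lemma}

\begin{proof}
(H1) and (H4) follow from \eqref{comp} and \eqref{dich}. (H5) holds because $M_J$ is
harmonic. The integral bound in (H3) follows from \eqref{gram}. Also,
\[
M_J\ge\log\frac{\det(1+\ell_1^*\ell_1)\det(1+\upsilon_2^*\upsilon_2)}
{|\det(1-\upsilon_2^*\ell_1)|^2}
=-\sum_\nu\log\cos^2\theta_\nu\ge|\ell_1+\upsilon_2|^2/C,
\]
where $\theta_\nu$ are the principal angles between the graphs of $\ell_1$ and
$-\upsilon_2$. This completes (H3).

We have $\ell=(1-P_j)LP_j(P_jLP_j)^{-1}$. If $i\le j$ and $l>j+d_*$, then
$N_l\le w_{li}N_j^{1-2c}$. Hence
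\begin{equation}\label{tail}
|\Lambda^{1/2}(1-P_{j+d_*})\ell|\le CN_j^{1-2c}\mu_{\rm far},\qquad
|\Lambda^{1/2}\ell|\le CN_j(m^j+N_j^{-2c}\mu_{\rm far}).
\end{equation}
For (H6), put $\ell'=\ell(z')$ and
$\phi=2\log\det(1+\ell'^*\ell)-\log\det(1+\ell'^*\ell')$. The Cauchy--Schwarz inequality for
Gram determinants gives $\Re\phi\le\log\det(1+\ell^*\ell)$, with equality at $z'$. Now use
\eqref{gram} and \eqref{tail}.

For (H2), take $z=z_{\tau_1}$ and a point $z'$ of $z[\tau_1,\tau_2]$, and use
\begin{equation}\label{duh}
X_J(z')-X_J(z)=i(z'-z)\int_JX_{[v,t]}(z')\Lambda X_{[s,v]}(z)\,dv .
\end{equation}
Split $\Lambda=\Lambda P_j+\Lambda(1-P_j)$. By \eqref{small},
$\|P_{j+d_*}X\Lambda^{1/2}\|\le CN_j$. Therefore
\[
|P_{j+d_*}(\mathsf C(z')-\mathsf C(z))|\le C|z'-z||J|N_j^2(m^j+N_j^{-2c}\mu_{\rm far}),
\]
with sizes at time $\tau_2$. Under the assumption of (H2), $\|\mathsf A^{-1}\|\le C$ by
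\eqref{dich}. The remaining rows are bounded by \eqref{tail}. The same argument applies to
$\upsilon$ and to subintervals. So
\[
m^j_{\tau_2}\le Cm^j_{\tau_1}+CN_jR^{-1}m^j_{\tau_2}+CN_j^{-2c}\mu_{\rm far},
\]
and the middle term is absorbed.
\end{proof}

For a single block there is no trace formula. We construct a substitute for it.

\begin{lemma}\label{fam2}
If $j-i\ge2$, there is a function $M^{ji}$ such that $(\ell^{ji},\upsilon^{ji},M^{ji})$ is
admissible with $g=g^{ji}$, $(q,r)=(r_0,r_1)$, $\gamma=N_j^2/8$ and $R=C$. Moreover,
\begin{equation}\label{init}
\limsup_{y\to\infty}yM^{ji}_{[0,T]}(iy)\le CN_iN_j^{-2}
\sum_{N_j/4\le|n|\le2N_j}\int_0^T|\widehat V_n|^2dt .
\end{equation}
\end{lemma}

\begin{proof}
Write $\varrho=\pi_{ji}+b\mu_{ji}$, evaluated on $J$. On the block $(j,i)$ we have
$\gamma\le\Gamma\le8\gamma$ and $\|\Theta_J\|\le(1+C\epsilon)e^{-\gamma y|J|}$. So
\eqref{add} gives (H1). Next, $X_{ji}=L_{ji}D_i+O(\varrho)$ and
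$X_{ij}=D_iU_{ij}+O(\varrho)$. The corresponding blocks of the integrand in \eqref{duh} are
$O(N_j^2(\mu_{ji}+\varrho))$. Thus (H2) follows as in Lemma \ref{fam1}.

We claim that
\begin{equation}\label{unit}
\begin{aligned}
E_J&:=\Theta_J^*\ell_J+2y\int_J\Theta_{[s,v]}^*\Gamma\ell_{[s,v]}\,dv-\upsilon_J=O(\varrho),\\
E'_J&:=\Theta_J^*\Theta_J+2y\int_J\Theta_{[s,v]}^*\Gamma\Theta_{[s,v]}\,dv-1=O(b).
\end{aligned}
\end{equation}
First let $\gamma y|J|\le1$, so that $\|D_l^{-1}\|\le C$ for $l<j$. Factor
$L^*L=B^*B_0B$, with $B$ upper unipotent and $B_0$ block diagonal. Then
$B_{ij}=\ell^*+O(\varrho)$, and
\[
X^*X=\widetilde U^*Z\widetilde U,\qquad\widetilde U=D^{-1}BDU,\qquad Z=D^*B_0D .
\]
Put $\mathcal H=(LB^{-1})^*\Lambda LB^{-1}$. The identity
$\partial_t(X^*X)=-2yX^*\Lambda X$ splits into a diagonal part and a strictly upper part:
\[
\partial_tZ=-2yD^*\mathcal H_{\rm diag}D,\qquad
\partial_t\widetilde U=-2yD^{-1}B_0^{-1}\mathcal H_{\rm up}D\widetilde U .
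\]
Here $\mathcal H_{ll}=\Lambda+O(N_l^2b)$ and
$\mathcal H_{ij}^*=\Gamma\ell+O(N_j^2\varrho)$. The power of $4$ in the definition of $\pi$
accounts for the factor $\Lambda$ in these errors. Consequently,
\[
\widetilde U_{ij}^*=\Theta^*\ell-\upsilon+O(\varrho),\qquad
\partial_t\widetilde U_{ij}^*=-2y\Theta^*\Gamma\ell+O(\gamma y\varrho).
\]
Similarly, the map $x\mapsto Z_jxZ_i^{-1}$ equals $\Theta^*\Theta+O(b)$, and its derivative
is $-2y\Theta^*\Gamma\Theta+O(\gamma yb)$. Integration gives \eqref{unit}.

For longer $J$, take $|J_1|=1/(\gamma y)$. By \eqref{add},
\[
E'_J=E'_1+\Theta_1^*E'_2\Theta_1+O(b),\qquad
E_J=E_1+\Theta_1^*(E_2+E'_2\ell_1)+O(\varrho).
\]
Since $\|\Theta_1\|<0.4$, iteration proves \eqref{unit} in general.

The errors in \eqref{add} need not decay with $|J_2|$, so we modify $\ell$ before
integrating its square. Put $\widetilde\ell_J=\ell_J$ if $\gamma y|J|\le1$. Otherwise put
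$\widetilde\ell_J=\ell_{J_2}+\Theta_{J_2}\widetilde\ell_{J_1}$, where
$|J_2|=1/(\gamma y)$. Iterating \eqref{add}, we get $\widetilde\ell_J=\ell_J+O(\pi_{ji})$
and, for $s\le v\le v'\le t$,
\begin{equation}\label{loc}
\widetilde\ell_{[s,v']}=\widetilde\ell_{[v,v']}+\Theta_{[v,v']}\ell_{[s,v]}
+O\bigl(2^{-\gamma y(v'-v)}\varrho\bigr).
\end{equation}
Define
\[
M^{ji}_J=|\ell_J|^2+2y\int_J\langle\Gamma\widetilde\ell_{[s,v]},\widetilde\ell_{[s,v]}\rangle\,dv .
\]
Insert \eqref{add} and \eqref{loc}, expand the squares, and apply \eqref{unit} on $J_2$.
This gives (H4) with $\beta=2\langle\ell_1,\upsilon_2\rangle$. We have $M_J\le C_0|J|^2$.
Since $1/r_1+1/q_0>1$, Lemma \ref{cut} shows that $hg$ is divisible with an exponent less
than $1$. So Lemma \ref{sew} gives (H5). For (H6), take
$\phi=2\langle\ell,\ell(z')\rangle-|\ell(z')|^2$. By \eqref{add} and \eqref{unit},
\[
\ell_{[s,v]}+\upsilon_{[v,t]}=\Theta^*_{[v,t]}\ell_J
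+2y\int_v^t\Theta_{[v,v']}^*\Gamma\widetilde\ell_{[s,v']}\,dv'+O(\varrho).
\]
The Cauchy--Schwarz and Young inequalities now give both parts of (H3). Finally,
\eqref{asym} shows that
$yM^{ji}_{[0,T]}(iy)\to2\int_0^T\langle\Gamma^{-1}V_{ji},V_{ji}\rangle dt$, which implies
\eqref{init}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume $V\ne0$ and put $\mathcal E=N^{4c-1}\|V\|_2^2/y_0$. By \eqref{gram} and
\eqref{asym},
\begin{equation}\label{trace}
\lim_{y\to\infty}yM^j_{[0,T]}(iy)=2\sum_{|n'|<N_j\le|n|}\int_0^T
\frac{|\widehat V_{n-n'}|^2}{n^2-n'^2}\,dt\le C\frac{\log(2N_j)}{N_j}\|V\|_2^2 .
\end{equation}
This sum appears in \cite[Lemma 2.1]{Den2}. To bound it, fix $l=n-n'$. If $|l|\le N_j$,
there are at most $|l|$ terms, all with $|n+n'|\ge N_j$. Otherwise there are at most $2N_j$
terms, with distinct nonzero values of $n+n'$.

Apply Proposition \ref{main} to the families of Lemma \ref{fam2}. By \eqref{init} and
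\eqref{errors}, for large $y_0$,
\[
\E\mathbf a_1^2\le C\mathcal E+C\epsilon^2\E\mathbf a^2 .
\]
Apply it next to the families of Lemma \ref{fam1}. We have $\mu_{j+1,j}\le m^j$ and
$w_{j+1,j}^2R^A\le C/N_j$. So \eqref{trace} and \eqref{errors} give
\[
\E\mathbf a^2\le C\mathcal E+C\E\mathbf a_1^2+C\epsilon^2\E\mathbf a^2 .
\]
These constants do not depend on $\epsilon$. We fix $\epsilon$ small and conclude that
$\E\mathbf a^2\le C\mathcal E$.

We now show that \eqref{stop} fails at $\tau_*$ with probability at most $C\mathcal E$. For
the first condition this is Chebyshev's inequality. For the third, optional stopping bounds
the probability by $C\sum_jN_j^{3c}M^j(z_0)\le C\mathcal E$. For the second, note that
$[m^j]_{r_2}\le CN_j^A\mathbf a$. So Chebyshev's inequality handles those $j$ for which
$N_j$ is below any given constant. For the other $j$, apply Lemma \ref{stab} with the single
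active interval $[0,T]$ and
\[
\eta=N_j^{-3c/2},\qquad K=N_j^{c/8},\qquad P=N_j^{3A+3}.
\]
Its hypotheses follow from \eqref{stop}, \eqref{errors} and (H3), and we have
$\E n_f\le CN_j^{3A+1}\mathcal E$. Outside an event of probability $C\mathcal E/N_j$, the
lemma gives $m^j\le CN_j^{-5c/4}<\epsilon N_j^{-c}$. We sum over $j$.

If \eqref{stop} holds at $\tau_*$, then the path has reached $\R$ and \eqref{small} holds at
the hitting point. As $y_0\to\infty$, the distribution of this point, multiplied by
$\pi y_0$, increases to Lebesgue measure. Hence $\sup_t\|WX(t,k)W^{-1}\|\le2$ outside a set
of measure $CN^{4c-1}\|V\|_2^2$. Since $N\|Wf\|$ is comparable to $\|f\|_{H^1}+N\|f\|$ and
$c$ is arbitrarily small, this proves \eqref{est2}.

Taking $f=1$ and an exponent between $p$ and $1$, we get
$\int_{u_*>1}u_*^p\,dk\le C|\{u_*>1\}|+C\|V\|_2^2$. Finally, let $N=1$. Block $0$ then
consists of the constants, and $w_{j0}=2^j$. If \eqref{stop} holds at $\tau_*$, then
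$u_*\le C\mathbf a$ at the hitting point. Therefore
$\int\min(1,u_*^2)\,dk\le C\|V\|_2^2$, and \eqref{est1} follows.
\end{proof}

\section{The endpoint case}

We will move the solution from the mode $0$ to a mode of order $1/k$, one step at a time.
At bounded cost in $\|V\|_2$, this can be done for a fraction $1/\log(1/k)$ of the values of
$k$. The point of the construction is that the same pulses can serve many dyadic ranges of
$k$ at once.

We use the Landau--Zener formula \cite{Zen}. For $\alpha>0$ and real $\kappa$, consider
\begin{equation}\label{LZ}
i\psi'(\zeta)=\begin{pmatrix}0&\kappa\\ \kappa&\alpha\zeta\end{pmatrix}\psi(\zeta).
\end{equation}
As $\zeta_\pm\to\pm\infty$, the moduli of the diagonal entries of its propagator over
$[\zeta_-,\zeta_+]$ tend to $e^{-\pi\kappa^2/\alpha}$.

\begin{proof}[Proof of Theorem \ref{t2}]
Fix a large integer $M$. Let $\mathcal G$ consist of the products of powers of odd primes
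$\le M$, with all exponents less than $L$. Let $\mathcal G'$ consist of the products of an
element of $\mathcal G$ and a positive odd integer $\le M$. For large $L$ we have
$|\mathcal G'|\le2|\mathcal G|$. For $\Omega>0$, put
\[
\mathcal G_0=\{\rho\in\mathcal G:10\le\Omega/\rho\le M\},\qquad
S_1=\sum_{\omega\in\mathcal G',\ \omega\le\Omega}\omega,\qquad
S_2=\Omega\sum_{\rho\in\mathcal G_0}\alpha_\rho ,
\]
where $\alpha_\rho=1/\log(\Omega/\rho)$ on $\mathcal G_0$ and $\alpha_\rho=0$ elsewhere. The
integrals of $S_1$ and $S_2$ against $\Omega^{-2}d\Omega$ are $|\mathcal G'|$ and
$|\mathcal G|(\log\log M-\log\log10)$. So we can fix $\Omega$ with
$S_2\ge\frac13S_1\log\log M>0$.

Take $\mu_1,\dots,\mu_B\in[1,2]$ with pairwise irrational ratios, a large $m$, and a small
$\delta$. To each $\omega\in\mathcal G'$ with $\omega\le\Omega$, assign a time interval of
length $2m/(\delta\omega)$ with midpoint $t_\omega$. These intervals follow one another in
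increasing order of $\omega$ and fill $[0,T]$. On the interval of $\omega$, let
$\sigma=\delta\omega(t-t_\omega)\in[-m,m]$ and
\[
V=\delta\omega\Bigl(\frac{4\cos x}{\sqrt m}\sum_{b\le B}\cos(\mu_b\omega t)
+\frac{2\sigma}m\sum_{n=1}^M\theta_{\omega,n}\cos2nx\Bigr),\qquad
\theta_{\omega,n}=\sum_{l=1}^n\alpha_{\omega/(2l-1)} .
\]
For small $\delta$ we have $\|V\|_2^2\le C\delta S_1(B+C_Mm)$. Once $m$ is fixed, we take
$B\ge C_Mm$.

The solution is even in $x$, so we use the basis $e_0=1$, $e_n=\sqrt2\cos nx$. Let
\[
k=\rho(\mu_b+\delta\xi),\qquad\rho\in\mathcal G_0,\quad b\le B,\quad|\xi|\le\alpha_\rho/2 .
\]
Pass to the interaction picture and to the time $\delta t$. The potential becomes a
uniformly bounded band matrix whose entries converge weakly as $\delta\to0$. Hence every
term of the Duhamel series converges, and so does the solution.

Only the non-oscillating entries survive in the limit. The second sum in $V$ contributes the
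diagonal entries $\theta_{\omega,n}\sigma/m$, in the time $\sigma$. The first sum
contributes only if $\omega=(2n-1)\rho$ for some $n$, and then it couples only $e_{n-1}$ and
$e_n$. Up to phases, this pair evolves in $\sigma$ with the Hamiltonian
\[
\begin{pmatrix}0&\kappa m^{-1/2}\\ \kappa m^{-1/2}&\xi+\alpha_\rho\sigma/m\end{pmatrix},
\]
where $\kappa=\sqrt2$ for $n=1$ and $\kappa=1$ otherwise. After a shift and a rescaling of
$\sigma$, this is \eqref{LZ} with $\alpha=\alpha_\rho$ and $\pm\zeta_\pm\ge\sqrt m/2$. So,
for large $m$, the vector $e_{n-1}$ is sent to within $2(\rho/\Omega)^3$ of a unimodular
multiple of $e_n$.

Let $n_\rho$ be the number of positive odd integers $\le\Omega/\rho$. All the numbers
$(2n-1)\rho$ with $n\le n_\rho$ belong to $\mathcal G'$. Thus the transitions
$0\to1\to\dots\to n_\rho$ take place in this order, with total error at most $1/50$. The
limiting solution satisfies $|\langle u(T),e_{n_\rho}\rangle|\ge1/2$.

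For small $\delta$, the intervals of $k$ that correspond to different $(\rho,b)$ are
disjoint. Their lengths are $\delta\rho\alpha_\rho$. By Fatou's lemma in $\xi$, for small
$\delta$,
\[
\int_\R\|u(\cdot,T,k)\|_{\dot H^{1/2}}^2dk\ge C^{-1}\delta B\sum_{\rho\in\mathcal G_0}
\rho\alpha_\rho n_\rho\ge C^{-1}\delta BS_2\ge C^{-1}\|V\|_2^2\log\log M .
\]
Replacing $V$ by $\theta V(x,\theta t)$ and $T$ by $T/\theta$ multiplies both ends of this
inequality by $\theta$. So we may normalize $\|V\|_2=1$.
\end{proof}

\section{Appendix}

Here we prove the two facts about sizes that were used above.

\begin{lemma}\label{cut}
{\rm(a)} Let $g$ be $q$-divisible, possibly zero. Suppose that a size $m$ satisfies
\[
m(J)\le C\bigl(m(J_1)+m(J_2)+g(J)\bigr).
\]
Then $[m]_r+g$ is $r$-divisible for all $r\ge q$, $r>1$.

{\rm(b)} If $g_1$ is $q_1$-divisible and $g_2$ is $q_2$-divisible, then $g_1g_2$ is
$q$-divisible with $1/q=1/q_1+1/q_2$.
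\end{lemma}

\begin{proof}
(a) At most one interval of a partition straddles a given point. So $a=[m]_r$ satisfies the
same inequality as $m$, with some $C\ge1$. Wait until $a+g$ reaches $\lambda$. From then on,
keep $g\le\lambda/(4C)$, and cut every piece with $a\ge\lambda/2$ into two parts with equal
values of $a$. Both parts have $a\ge\lambda/(8C)$ at all later times.

To count these cuts, maintain a family of non-overlapping intervals. At each such cut,
discard the member that contains the piece being cut, if there is one, and add the two
parts. The family grows each time. It has at most $(8Ca/\lambda)^r$ members, because $a^r$
is superadditive.

(b) Wait until $g_1g_2$ reaches $\lambda$. Then start a new period whenever one of the
factors has doubled on the whole interval. In a period that begins with the values
$x_1,x_2$, keep $g_i\le x_i(\lambda/(x_1x_2))^{q/q_i}$. This takes at most
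$C(x_1x_2/\lambda)^q$ cuts. The product $x_1x_2$ at least doubles from one period to the
next, so the total is dominated by the last term.
\end{proof}

\begin{lemma}\label{sew}
Let $w$ be a $q$-divisible size with $q<1$. Suppose that $|M_J|\le C_0|J|^2$ and
\[
M_J=M_{J_1}+M_{J_2}+\Re\beta+O(w(J)),
\]
where $\beta$ is bounded and analytic along the path. Then, for stopping times
$\tau_1\le\tau_2$ and $J$ known at $\tau_1$,
\[
\bigl|\E[M_J(z_{\tau_2})-M_J(z_{\tau_1})\mid\mathcal F_{\tau_1}]\bigr|
\le C\E[w_{\tau_2}(J)\mid\mathcal F_{\tau_1}].
\]
\end{lemma}

\begin{proof}
Let $\mathcal D(x,l)$ be the supremum of the left side over all choices for which
$|J|\le l$, and $w_{\tau_2}(J)\le x$ whenever $\tau_2>\tau_1$. Let $\eta$ be small. At time
$\tau_1$, cut $J$ into parts of length at most $\eta^ql$, and then keep $w\le\eta x$. This
takes at most $C\eta^{-q}$ cuts.

Consider the sum of $M$ over the current pieces, plus the terms $\Re\beta$ of the cuts
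already made. It jumps by $O(x)$ at each cut, and at time $\tau_2$ it differs from $M_J$ by
$O(\eta^{-q}x)$. Each $\Re\beta$ is a martingale from the time of its cut. Summing over the
lifetimes of all pieces, we get
\[
\mathcal D(x,l)\le C\eta^{-q}\bigl(x+\mathcal D(\eta x,\eta^ql)\bigr).
\]
Choose $\eta$ so that $C\eta^{1-q}\le1/2$ and $C\eta^q\le1/2$, and iterate. The remainder
tends to zero because $\mathcal D(x,l)\le2C_0l^2$. Hence $\mathcal D(x,l)\le Cx$.

In the general case, put $x=w_{\tau_1}(J)+\varepsilon$. Split $[\tau_1,\tau_2]$ at the times
when $w(J)$ reaches $2x,4x,\dots$, sum the resulting bounds, and let $\varepsilon\to0$.
\end{proof}

\end{document}
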